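\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\dfn#1{{\em #1}}

\title[Non-fibered Transverse Knots]{Non-fibered Transverse Knots and the Bennequin Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Etnyre and Van Horn-Morris showed that, in a tight contact manifold without Giroux torsion, a fibered transverse link realizing the Bennequin bound is the binding of a supporting open book. The expected extension to all links says that a link realizing the bound is the boundary of a Legendrian ribbon, or equivalently a strongly quasi-positive braid. We prove that this fails in every closed tight contact 3-manifold. In the standard $S^3$ there are hyperbolic counterexamples of every positive genus. Thus the transverse form of the Bennequin sharpness conjecture is false, although Iida and Suzuki recently proved its topological form. In the Stein fillable 3-torus we show that even the topological form is false.
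\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
A transverse link $L$ in a tight contact 3-manifold $(M,\xi)$ satisfies
\[
sl(L,\Sigma)\leq -\chi(\Sigma)
\]
for each of its Seifert surfaces $\Sigma$. This bound on the self-linking number is due to Bennequin \cite{Be} for $(S^3,\xi_{std})$ and to Eliashberg \cite{El} in general. When $\Sigma$ is a fiber, the case of equality is understood. Extending work of Hedden \cite{He}, Etnyre and Van Horn-Morris \cite[Theorem 1.1]{EV} proved that equality forces $\xi$ to be the contact structure supported by the open book $(L,\Sigma)$, possibly with Giroux torsion added. Here we determine how much of that theorem survives without the fibration. We treat transverse knots first, then topological knot types, and finally braids.

\subsection{Sharp surfaces and ribbons}
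Call a Seifert surface \dfn{sharp} if its boundary is positively transverse and realizes equality above. Call it a \dfn{ribbon} if there is a contact form $\alpha$ such that $d\alpha$ is positive on the surface and $\alpha$ is positive on its boundary. Every ribbon is sharp. Pages of supporting open books are ribbons, as are ribbons of Legendrian graphs. By work of Baader and Ishikawa \cite{BI} and Hayden \cite{Ha}, the transverse links bounding ribbons are the closures of strongly quasi-positive braids with respect to supporting open books.

So the non-fibered analog of the theorem of \cite{EV} would say that, in the absence of Giroux torsion, the boundary of a sharp surface bounds a ribbon. For transverse links in $(S^3,\xi_{std})$ this is Conjecture~2 of Ito and Kawamuro \cite{IK}. They trace it to Etnyre, Hedden, Rudolph and Van Horn-Morris, and prove it for braids with fractional Dehn twist coefficient greater than one. Their Conjecture~$2'$ is the same statement in a general manifold, with the homology class of the surface fixed. Recently Iida and Suzuki \cite{IS} proved that every sharp surface in $(S^3,\xi_{std})$ is smoothly isotopic to a ribbon, which settles the conjecture for topological link types in $S^3$. Their isotopy need not preserve the transverse type of the boundary. Our main result is that the transverse statement fails in every tight manifold. We write $c(\xi)$ for the Ozsv\'ath--Szab\'o contact invariant with $\Z/2$ coefficients.

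\begin{thm}\label{main}
Let $\xi$ be a tight contact structure on a closed connected 3-manifold $M$. Let $g\geq 2$, or let $g=1$ and assume $c(\xi)\neq 0$. Then there is a hyperbolic transverse knot $K$ that bounds a sharp surface $\Sigma$ of genus $g$ but bounds no ribbon of genus $g$.

In particular, $K$ bounds no ribbon homologous to $\Sigma$. If the Euler class of $\xi$ is torsion, $K$ bounds no ribbon at all.
\end{thm}

\begin{cor}\label{sphere}
For every $g\geq 1$ there is a hyperbolic transverse knot in $(S^3,\xi_{std})$, of genus $g$ and self-linking number $2g-1$, that is not transversely isotopic to the closure of a strongly quasi-positive braid.\qed
\end{cor}

This range of genera is the largest possible, because the unknot is fibered.

Iida and Suzuki turn a sharp surface into a ribbon by repeatedly changing the contact structure in a solid torus. Each change can be made in two ways, and they choose one that keeps the contact invariant non-zero. The new idea here is to keep all the resulting contact structures, restrict them to the complement of the surface, and add their sutured contact invariants. We show that this sum survives isotopies of the surface that fix the knot. For a ribbon it lies in a single $\mathrm{Spin}^c$ structure, while in our examples it has non-zero components in two.

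\subsection{Knot types and annular torsion}
Outside $S^3$, changing the transverse representative need not help.

\begin{thm}\label{torus}
Let $\xi$ be the standard Stein fillable contact structure on $T^3$. For every $g\geq 2$ there is a hyperbolic knot type of genus $g$ that has a transverse representative with self-linking number $2g-1$, but has no representative bounding a ribbon.
\end{thm}

What replaces Giroux torsion for general links is a more local operation, which we call \dfn{adding annular torsion}. It inserts a full twist of the contact planes across an annulus in $\Sigma$, and is supported in a solid torus neighborhood of that annulus. The definition is in Section~\ref{sec:prelim}.

\begin{thm}\label{char}
Let $\Sigma$ be a Seifert surface with positively transverse boundary $L$ in a closed contact manifold $(M,\xi)$, and suppose $M\setminus L$ is tight. Then $\Sigma$ is sharp if and only if $\xi$ is obtained from a contact structure $\xi'$ for which $\Sigma$ is a ribbon by finitely many additions of annular torsion along $\Sigma$ and isotopies fixed near $L$. The plane fields $\xi$ and $\xi'$ are then homotopic, and if $c(\xi)\neq 0$ one can take $c(\xi')\neq 0$.
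\end{thm}

\begin{cor}\label{lens}
In a tight lens space every sharp surface is smoothly isotopic to a ribbon.
\end{cor}

Theorem~\ref{char} is what the argument of \cite{IS} gives in a general manifold, and the method is theirs. We include a proof because we need a local form of it. Theorems~\ref{main} and~\ref{torus} show that annular torsion cannot be replaced by Giroux torsion in this statement, even if one is allowed to change the surface or the transverse representative.

\subsection{Braids and Bennequin surfaces}
A word in the band generators of the braid group determines a Seifert surface made of disks and twisted bands, called a \dfn{Bennequin surface}. The word is strongly quasi-positive when all its bands are positive. Conjecture~1 of \cite{IK} asserts that every transverse link in $S^3$ bounds a Bennequin surface of minimal genus. This is false too. Below, $n(\beta)$ and $a(\beta)$ are the number of strands and the algebraic length of a braid $\beta$.

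\begin{cor}\label{braid}
For every $g\geq 1$ there is a braid $\beta$ with $a(\beta)-n(\beta)=2g-1$, whose closure has a strongly quasi-positive hyperbolic knot type of genus $g$, with the following property. No braid obtained from $\beta$ by conjugations and positive Markov moves has a Bennequin surface of genus $g$. In particular, no such braid is strongly quasi-positive.
\end{cor}

We do not settle whether the boundary of a sharp surface in $S^3$ is always transversely isotopic to a quasi-positive braid, nor the case $g=1$, $c(\xi)=0$ of Theorem~\ref{main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and conventions}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Contact structures are positive and cooriented. Seifert surfaces are compact, oriented, and have no closed components. We use the basic theory of characteristic foliations, convex surfaces and Legendrian knots freely; see \cite{EH, Gi91, Ho00}.

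Whether a surface is a ribbon depends only on its oriented characteristic foliation. It is a ribbon if this foliation is Morse--Smale, points out along the boundary, and has no negative singular points or attracting closed leaves \cite{Gi91}. Every Legendrian knot is the core of an annular ribbon.

Let $b$ be a Legendrian arc that meets a ribbon $R$ only at its end points, where it prolongs leaves leaving through $\partial R$. Extend $R$ by a strip along $b$ transverse to the Reeb field, tilted so that $b$ lies in the stable manifold of a single positive hyperbolic point. A suitable neighborhood of $R\cup b$ in the extended surface is again a ribbon. We call this \dfn{attaching a band along $b$}. Stabilizing $b$, with either sign, adds a negative full twist to the band. Since any arc can be approximated by a Legendrian one, any band can be attached in this way once it has enough negative twists.

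The next lemma is Giroux flexibility in the form we need.

\begin{lem}\label{flex}
Let $W$ be a compact oriented surface, possibly with corners, in $(M,\ker\alpha)$. Suppose $\beta_0=\alpha|_W$ satisfies $d\beta_0>0$, and $\beta_0\geq 0$ along $\partial W$.
\begin{enumerate}
\item Suppose $d\beta_1>0$ and $\beta_1=\beta_0$ near $\partial W$. Then there is an isotopy $f_\tau$ of $W$, fixed near $\partial W$ and contained in an arbitrarily thin neighborhood $W\times(-\epsilon,\epsilon)$, such that $f_\tau^*\alpha$ is a positive multiple of $\beta_\tau=(1-\tau)\beta_0+\tau\beta_1$.
\item Let $C\subset W$ be a properly embedded 1-manifold. Let $\beta$ be a germ of a 1-form along $\partial W\cup C$ that has $d\beta>0$, equals $\beta_0$ near $\partial W$, and pulls back to zero on $C$. Then $\beta$ extends with positive differential over each component of $W\setminus C$ containing a point of $\partial W$ at which $\beta_0>0$.
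\end{enumerate}
\end{lem}
\begin{proof}
The Reeb flow gives a neighborhood $W\times(-\epsilon,\epsilon)$ on which $\alpha=dt+\beta_0$. The Liouville flow $\varphi$ of $\beta_0$ is defined for all negative times. Choose $h:\R\to(-\epsilon,\epsilon)$ with $0<h'\leq 1$ and $h(t)=t$ near $0$. Then
\[
(x,t)\mapsto\bigl(\varphi^{\log h'(t)}(x),h(t)\bigr)
\]
is a contact embedding of $(W\times\R,dt+\beta_0)$ in this neighborhood. The Gray vector field of the family $dt+\beta_\tau$ is independent of $t$ and vanishes near $\partial W\times \R$, so it is complete. Applying the inverse of its flow to $W\times\{0\}$ proves (1).

For (2), the integral of $\beta$ over the boundary of such a component is positive. Extend $d\beta$ to an area form with this total area. By Stokes' theorem it has a primitive extending $\beta$.
\end{proof}

In particular, a non-separating curve on a ribbon can be made into a circle of singular points, near which the induced form is $s\,d\phi$.

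We next recall Lutz's description of $S^1$-invariant contact structures on a circle bundle over a compact oriented surface $F$; see \cite{Gi01, Lu}. Locally an invariant form is $\lambda+u\,d\phi$, where $\lambda$ and $u$ are defined on $F$, and the contact condition is
\[
u\,d\lambda+\lambda\wedge du>0.
\]
The function $u$ is globally defined, and its zero set $\Gamma$ is called the \dfn{dividing set}. The contact structure is determined up to invariant deformation by $\Gamma$ and the signs of $u$. Any signed multicurve can be realized, with the form prescribed over a subsurface $F_0$, provided each component of $F\setminus(F_0\cup\Gamma)$ is adjacent to $\Gamma$. The torus over a closed curve that meets $\Gamma$ transversely and non-trivially is convex. On $T^2\times S^1$, two parallel essential curves give the standard Stein fillable structure.

Write $I_\delta=[-\delta,2\pi+\delta]$. Fix $0<\delta<\pi/2$ and $\epsilon>0$, and set
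\[
D=I_\delta\times[-\epsilon,\epsilon],\qquad V=D\times S^1,\qquad \alpha_0=\cos s\,dt+\sin s\,d\phi,
\]
with coordinates $(s,t,\phi)$. Let $p_k=(k\pi,\epsilon)$ and $q_k=(k\pi,-\epsilon)$. The dividing set $\Gamma_0$ of $\alpha_0$ consists of the segments $p_kq_k$ for $k=0,1,2$. Let
\[
\Gamma_+=p_0p_1\cup q_1q_2\cup q_0p_2,\qquad \Gamma_-=p_1p_2\cup q_0q_1\cup p_0q_2,
\]
each drawn so as to cross $\{t=0\}$ once, as in Figure~\ref{fig}. Choose a diffeomorphism $\sigma:I_\delta\to[-\delta,\delta]$ that is a translation near each end. There are invariant contact forms $\alpha_\pm$ with dividing sets $\Gamma_\pm$ that equal $\alpha_0$ near $\partial V$ and equal $\cos\sigma(s)\,dt+\sin\sigma(s)\,d\phi$ near $\{t=0\}$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.9]
\foreach \x/\name in {0/0,4.4/+,8.8/-}{
\begin{scope}[xshift=\x cm]
\draw (0,0) rectangle (3,1.6);
\draw[dashed] (0,.8)--(3,.8);
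\draw[dotted,thick] (.6,1.6) to[out=90,in=90] (1.5,1.6);
\draw[dotted,thick] (1.5,0) to[out=-90,in=-90] (2.4,0);
\draw[dotted,thick] (2.4,1.6) .. controls (2.4,2.3) and (3.5,2.3) .. (3.5,.8)
  .. controls (3.5,-1.1) and (.6,-1.1) .. (.6,0);
\node at (1.5,-1.25) {$\Gamma_{\name}$};
\end{scope}}
\draw[very thick] (.6,0)--(.6,1.6) (1.5,0)--(1.5,1.6) (2.4,0)--(2.4,1.6);
\begin{scope}[xshift=4.4cm,very thick]
\draw (.6,1.6) to[out=-90,in=-90] (1.5,1.6);
\draw (1.5,0) to[out=90,in=90] (2.4,0);
\draw (.6,0) to[out=90,in=-90] (2.4,1.6);
\end{scope}
\begin{scope}[xshift=8.8cm,very thick]
\draw (1.5,1.6) to[out=-90,in=-90] (2.4,1.6);
\draw (.6,0) to[out=90,in=90] (1.5,0);
\draw (2.4,0) to[out=90,in=-90] (.6,1.6);
\end{scope}
\end{tikzpicture}
\caption{Three dividing sets on $D$. The dashed line is $\{t=0\}$. The dotted arcs are used in Lemma~\ref{model}.}
\label{fig}
\end{figure}

\begin{Def}
Suppose $(V,\ker\alpha_0)\subset(M,\xi)$ meets a Seifert surface $\Sigma$ in the annulus $\{t=0\}$, oriented by $ds\wedge d\phi$, and misses $\partial\Sigma$. Let $\xi_\pm$ be the result of replacing $\alpha_0$ by $\alpha_\pm$. We say $\xi$ is obtained from either of $\xi_\pm$ by \dfn{adding annular torsion along $\Sigma$}.
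\end{Def}

\begin{lem}\label{homotopy}
The plane fields $\xi,\xi_+,\xi_-$ are homotopic relative to the complement of $V$. On $M$ cut along $\Sigma$, the relative $\mathrm{Spin}^c$ structures of $\xi_+$ and $\xi_-$ differ by the dual of $\pm([\kappa^+]-[\kappa^-])$, where $\kappa^\pm$ is an $S^1$-fiber in $V\cap\{\pm t>0\}$.
\end{lem}
\begin{proof}
An invariant plane field over a disk is a map from the disk to $S^2$. Two such maps that agree on the boundary differ by a degree, which we compute by counting the zeros of $\lambda$ in $\{u>0\}$. The contact condition makes $\lambda$ non-zero on $\Gamma$, with a fixed sign. So by the Poincar\'e--Hopf theorem the count is $\chi(\{u\geq0\})$ plus a term depending only on the boundary values. On $D$ this Euler characteristic is $2$ in all three cases. On the upper half of $D$ it is $2$ for $\Gamma_+$ and $1$ for $\Gamma_-$. On the lower half these values are exchanged.
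\end{proof}

A compact contact manifold $(N,\xi)$ with convex boundary and dividing set $\gamma$ has an invariant $EH(N,\xi)\in SFH(-N,-\gamma)$, defined by Honda, Kazez and Mati\'c \cite{HKM1}. We use $\Z/2$ coefficients. The invariant lies in the summand given by the relative $\mathrm{Spin}^c$ structure of $\xi$, and it vanishes if $\xi$ is overtwisted. It is unchanged by deformations that keep the boundary convex with dividing set $\gamma$, and it is natural under diffeomorphisms \cite{JTZ, JZ}. For closed $N$ we read $EH$ as $c(\xi)$, which is non-zero when $\xi$ is Stein fillable \cite{OS}.

\begin{thm}[Honda, Kazez and Mati\'c, \cite{HKM1, HKM2}]\label{HKM}
The invariant has the following properties.
\begin{enumerate}
\item If $N'\subset N$ is a codimension zero submanifold with convex boundary and $EH(N,\xi)\neq0$, then $EH(N',\xi)\neq 0$.
\item If $(V,\ker\alpha_0)$ lies in the interior of $N$, then
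\[EH(N,\xi)=EH(N,\xi_+)+EH(N,\xi_-).\]
\item Let $F\subset N$ be a properly embedded convex surface with connected Legendrian boundary, whose dividing set is a non-empty collection of arcs cutting off disjoint half-disks. If $N$ cut along $F$ has non-zero invariant, then so does $N$.
\end{enumerate}
\end{thm}
Items (1) and (2) come from the linear gluing maps of \cite[Theorem 1.1]{HKM2} and the relation in the solid torus proved in \cite[Section 7]{HKM2}; see also \cite{JZ, Ma}. Item (3) is \cite[Theorem 6.2]{HKM1}.

Finally, call a compact connected orientable 3-manifold with boundary \dfn{simple} if it is irreducible, boundary-irreducible, not a ball, and all its incompressible annuli and tori are boundary-parallel.

\begin{thm}[Myers, {\cite[Theorem 1.1 and Lemma 2.1]{My}}]\label{myers}
Let $Y$ be a compact connected orientable 3-manifold with no spheres in its boundary.
\begin{enumerate}
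\item Any non-empty finite system of properly embedded arcs is homotopic, relative to its end points, to one with simple exterior.
\item Let $F\subset Y$ be a properly embedded two-sided surface whose components have negative Euler characteristic. Suppose that cutting along $F$ gives a simple manifold, in whose boundary the copies of $F$ and their complement are incompressible. Then $Y$ is simple.
\end{enumerate}
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharp surfaces and contact structures}\label{sec:res}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section we prove Theorem~\ref{char} and then build the obstruction used in Theorem~\ref{main}.

\begin{Def}
Let $\Sigma\times[-1,1]$ be a bicollar of a Seifert surface in $(M,\xi)$, with interior $U$. Starting from the list with one member $\xi$, allow two moves: change a member by an isotopy compactly supported in $U$, or replace a member $\zeta$ by the pair $\zeta_+,\zeta_-$ associated to a solid torus $V\subset U$. A list obtained in this way is a \dfn{resolution of $\xi$ along $\Sigma$} if $\Sigma$ is a ribbon for each of its members.
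\end{Def}

By Theorem~\ref{HKM}(2), a resolution $(\xi_i)$ satisfies
\begin{equation}\label{sum}
EH(N,\xi)=\sum_i EH(N,\xi_i)
\end{equation}
for any contact manifold $N$ containing $(U,\xi)$ in its interior, whatever the contact structure outside $U$ may be.

\begin{lem}[cf.\ Iida and Suzuki, \cite{IS}]\label{resolve}
If $\Sigma$ is sharp and the complement of $\partial \Sigma$ is tight, then there is a resolution in any given bicollar of $\Sigma$.
\end{lem}
\begin{proof}
We describe isotopies of $\xi$ as isotopies of $\Sigma$. Make the characteristic foliation Morse--Smale. Sharpness and tightness allow all negative singular points to be cancelled by a $C^0$-small isotopy away from $\partial\Sigma$. This is shown in \cite[Section 3]{EV} by an argument that does not use a fibration; see also \cite[Section 2]{IS}. Taking neighborhoods of the attracting closed leaves, we get disjoint annuli $A_1,\dots,A_k$ in the interior of $\Sigma$ such that each $-A_i$ is a ribbon, and so is the closure $\Sigma_+$ of their complement.

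We first arrange that each component of $\Sigma_+$ missing $\partial\Sigma$ has at least two boundary circles. Suppose such a component has only one. It is not a disk, because a closed leaf bounding a disk contradicts tightness. By Lemma~\ref{flex} we may therefore assume it contains a non-separating curve near which the contact form is $dt+s\,d\phi$ and $\Sigma=\{t=0\}$. In the $(s,t)$-plane, replace a small segment of $\{t=0\}$ by a Z-shaped arc crossing $\{s=0\}$ three times. The middle stroke of the Z gives a new annulus $A_i$, and the component now has three boundary circles.

Now induct on $k$. If $k>0$, choose an annulus $A=A_i$ adjacent to a component of $\Sigma_+$ that meets $\partial\Sigma$. Choose coordinates $I_\delta\times S^1$ on a neighborhood $B$ of $A$ in $\Sigma$, so that $A=\{\pi/2\leq s\leq 3\pi/2\}$ and $\phi$ is constant on leaves near $\partial A$. Near $\partial A$ the form exhibiting $\Sigma_+$ as a ribbon is $h\,d\phi$ with $\partial_sh>0$. Extend $h$ over $B\cap\Sigma_+$ so that $\partial_sh>0$ and $h$ vanishes on $C=\{s=0,2\pi\}$.

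Every component of $\Sigma_+$ adjacent to $A$ has a boundary circle not in $A$. This follows from the previous paragraph and the fact that $\Sigma$ has no closed components. So Lemma~\ref{flex} extends $h\,d\phi$ over $\Sigma_+$ and realizes it by an isotopy. Treat $-A$ in the same way, using the curve $\{s=\pi\}$. The foliation on $B$ is now defined by $\sin s\,d\phi$. As the foliation determines the germ of the contact structure, $B$ is the annulus $\{t=0\}$ in a copy of $(V,\ker\alpha_0)$.

For $\xi_\pm$ the foliation on $B$ is defined by $\sin\sigma(s)\,d\phi$. This is a positive multiple of a form $\tilde h\,d\phi$ with $\partial_s\tilde h>0$ and $\tilde h=h$ near $\partial B$. Hence $\Sigma_+\cup A$ is a ribbon for both $\xi_+$ and $\xi_-$. No new component missing $\partial\Sigma$ has appeared, so the inductive hypothesis applies to both.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char} and Corollary~\ref{lens}]
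By Lemma~\ref{homotopy}, adding annular torsion preserves the homotopy class of the plane field relative to a neighborhood of $L$. It therefore preserves sharpness. Conversely, if $\Sigma$ is sharp, take $\xi'$ to be any member of a resolution. If $c(\xi)\neq0$, then \eqref{sum} gives a member with non-zero invariant.

Tight contact structures on a lens space are Stein fillable, and homotopic ones are isotopic \cite{Gi00, Ho00}. So in a lens space we can take $\xi'$ isotopic to $\xi$.
\end{proof}

Now let $\Sigma$ be a sharp surface for a knot $K$. Choose coordinates near $K$ in which $\xi=\ker(dz+r^2d\theta)$ and $\Sigma=\{\theta=0\}$. Let $X=M\setminus\{r<r_0\}$ for small $r_0$. We regard Seifert surfaces as properly embedded in $X$, and call one \dfn{radial} if $\theta$ is constant on it near $\partial X$. Bicollars and product regions will have radial slices.

Let $N_\Sigma$ be $X$ cut along $\Sigma$, with its corners rounded in a $z$-invariant way. Suppose $\zeta=\xi$ near $\partial X$ and $\Sigma$ is a ribbon for $\zeta$. A $z$-circle then splits $\partial N_\Sigma$ into two oppositely oriented ribbons, so $\partial N_\Sigma$ is convex with this circle as dividing set. Given a resolution $(\xi_i)$ along $\Sigma$, put
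\[
\Theta=\sum_i EH(N_\Sigma,\xi_i).
\]
Decreasing $r_0$ does not change $\Theta$. Call an element of $SFH$ \dfn{homogeneous} if it lies in a single $\mathrm{Spin}^c$ summand.

\begin{thm}\label{obstruct}
Suppose $\xi$ is tight and $\Sigma$ can be taken to a ribbon by a smooth isotopy fixing $K$. Then $\Theta$ is homogeneous for every resolution along $\Sigma$.
\end{thm}
\begin{proof}
We use the following lemma, whose proof is postponed.

\begin{lem}\label{product}
Let $P\subset X$ be a product region between two radial surfaces. Let $\zeta$ be a tight contact structure on $P$ that equals $\xi$ near $\partial X$ and makes both surfaces ribbons. Then the product structure can be isotoped, relative to $\partial P$, so that all its slices are radial ribbons.
\end{lem}

Suppose first that $S$ and $S'$ are disjoint sharp radial surfaces cutting $X$ into a product $P$ and a second piece $Q$. Let $(\xi_i)$ and $(\xi'_j)$ be resolutions along $S$ and $S'$ in disjoint bicollars, with sums $\Theta$ and $\Theta'$. Let $\xi_{ij}$ equal $\xi_i$ on the first bicollar, $\xi'_j$ on the second, and $\xi$ elsewhere. Both surfaces are ribbons for $\xi_{ij}$. The open bicollar of each surface is interior to the manifold cut along the other, so \eqref{sum} gives
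\[
\Theta=\sum_{i,j}EH(N_S,\xi_{ij}),\qquad \Theta'=\sum_{i,j}EH(N_{S'},\xi_{ij}).
\]
Here $N_S=P\cup_{S'}Q$ and $N_{S'}=Q\cup_SP$. Shrinking the collar $P$ gives diffeomorphisms of sutured manifolds $\iota:N_S\to Q$ and $\iota':N_{S'}\to Q$.

If $\xi_{ij}|_P$ is overtwisted, the $(i,j)$ term of both sums is zero. If it is tight, Lemma~\ref{product} lets us shrink $P$ while keeping the boundary convex. The diffeomorphisms obtained in this way are isotopic to $\iota$ and $\iota'$, since the product structure has only changed by an isotopy relative to $\partial P$. So both $(i,j)$ terms are carried to $EH(Q,\xi_{ij})$, and
\begin{equation}\label{trace}
\iota_*\Theta=\sum_{\xi_{ij}|_P\ \mathrm{tight}}EH(Q,\xi_{ij})=\iota'_*\Theta'.
\end{equation}
Thus $\Theta$ is homogeneous if and only if $\Theta'$ is.

Now let $\Sigma_\tau$ be an isotopy from $\Sigma$ to a ribbon, fixing $K$. Near $K$, each $\Sigma_\tau$ is foliated by arcs transverse to $K$. The neighborhood theorem with parameters and contact isotopy extension give a contact isotopy $\psi_\tau$ preserving $K$, with $\psi_\tau(\Sigma)=\Sigma_\tau$ near $K$. Replacing $\Sigma_\tau$ by $\psi_\tau^{-1}(\Sigma_\tau)$ and decreasing $r_0$, we may assume that every $\Sigma_\tau$ is radial.

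We discretize the isotopy as in \cite{Co, Ho02}. For $\tau$ near $\tau_0$, the surface $\Sigma_\tau$ is disjoint from and parallel to a fixed push-off of $\Sigma_{\tau_0}$. By compactness there are radial surfaces $S_0=\Sigma,S_1,\dots,S_k$, with $S_k$ a ribbon, such that consecutive ones are disjoint and parallel. We can take $S_1$ to lie outside the given bicollar of $\Sigma$. All the $S_l$ are sharp. Choose bicollars for $S_1,\dots,S_k$ so thin that consecutive bicollars are disjoint, and choose resolutions in them by Lemma~\ref{resolve}. For $S_k$ use the list $(\xi)$. Its sum is a single contact invariant, which is homogeneous. The theorem follows from \eqref{trace}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{product}]
Write $P=S\times[\theta_0,\theta_1]$, extending the coordinate $\theta$. The two ends carry 1-forms with positive differential that define their foliations. Let $\beta_\theta$ be the linear interpolation between them. For small $\epsilon>0$ the form $d\theta+\epsilon\beta_\theta$ is contact. Near $\partial X$ it has the shape $d\theta+f\,dz$, and such a form is contact exactly when $\partial_rf<0$. As $\epsilon$ is small, we can change $f$ in a collar so that $f=r^{-2}$ near $r=r_0$.

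We obtain a contact structure $\zeta'$ for which every slice is a ribbon. It agrees with $\zeta$ near $\partial X$ and induces the same foliation on $\partial P$. It is tight, because it can be deformed, keeping the boundary convex, to an invariant neighborhood of a ribbon.

The handlebody $P$ is cut into a ball by disks of the form $(\text{arc})\times[\theta_0,\theta_1]$, and the boundary of each meets the dividing curve twice. So, up to isotopy relative to the boundary, $P$ carries only one tight contact structure with the given boundary foliation \cite{To}. An isotopy from $\zeta'$ to $\zeta$ moves the product structure to the one we want.
\end{proof}

\begin{rem}
If $\Sigma$ is a fiber, the sutured Floer homology of $N_\Sigma$ has rank one and the obstruction is empty, as one expects from \cite{EV}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Knots with a unique Seifert surface}
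%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Theorem~\ref{obstruct} concerns one isotopy class of surfaces. The purely topological result of this section lets us exclude all the others.

\begin{thm}\label{unique}
Let $\Sigma\subset M$ be a genus $g$ Seifert surface for a knot $K$, presented as an annulus $B$ with $m=2g-1$ bands attached. Suppose the exterior $N$ of $\Sigma$ is simple. Then there is an $n_0$ with the following property. If $\Sigma'$ is obtained by inserting $n_j$ full twists in the $j$th band, with $|n_j|\geq n_0$ for all $j$, then $K'=\partial\Sigma'$ is hyperbolic, and every Seifert surface for $K'$ of genus at most $g$ is isotopic to $\Sigma'$ fixing $K'$.
\end{thm}
\begin{proof}
Let $a_j$ be the co-core of the $j$th band. Let $D_j$ be a small disk that contains $a_j$ in its interior and meets $\Sigma$ transversely in $a_j$. Put $\eta_j=\partial D_j$ and $\eta=\bigcup\eta_j$. The following two lemmas are proved afterwards.

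\begin{lem}\label{hyp}
The exterior $Y$ of $K\cup\eta$ is hyperbolic.
\end{lem}
\begin{lem}\label{disjoint}
A Seifert surface for $K$ that has genus at most $g$ and misses $\eta$ is isotopic to $\Sigma$ fixing $K$.
\end{lem}

The exterior of $K'$ is obtained from $Y$ by filling each $\eta_j$ along the slope $-1/n_j$. Fix horoball neighborhoods of the cusps. For large $n_0$ all these slopes are longer than $12m$, and $K'$ is hyperbolic by Thurston's Dehn filling theorem \cite{Th}.

Let $S$ be a Seifert surface for $K'$ of least genus, isotoped to meet $\eta$ minimally. Then $S$ is incompressible, and by minimality so is $S\cap Y$. Since $\partial Y$ consists of tori and $S\cap Y$ is not a boundary-parallel annulus, it is also boundary-incompressible. For such a surface, the total length of the boundary curves on any one cusp is at most $6|\chi(S\cap Y)|$, by \cite[Theorem 5.1]{Ag}; see also \cite{La}. Let $p$ be the largest of the numbers $|S\cap\eta_j|$. If $p\geq1$, then
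\[
12mp<6(2g-1+mp)\leq 12mp,
\]
which is absurd. So $S$ misses $\eta$. Lemma~\ref{disjoint} applies to $\Sigma'$, whose exterior is also $N$, and shows that $S$ is isotopic to $\Sigma'$. In particular the least genus is $g$, so we have treated every surface of genus at most $g$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{hyp}]
View $N$ as the exterior $X$ of $K$ cut along $\Sigma$. Then $\partial N$ is the double of $\Sigma$ along a curve $\gamma$. The annulus $E_j=D_j\cap N$ joins $\eta_j$ to the double $\mu_j$ of $a_j$. The union of the $a_j$ does not separate $\Sigma$. Hence the $\mu_j$ are essential and pairwise non-isotopic, and none can be homotoped off $\gamma$ in $\partial N$. As $N$ is simple, $\Sigma$ is incompressible, $X$ is irreducible, and each $\eta_j$ is non-trivial in $\pi_1(X)$. So $Y$ is irreducible.

Let $T\subset Y$ be an incompressible torus meeting $\Sigma$ minimally. Suppose $T\cap \Sigma\neq\emptyset$. Each piece of $T$ is an incompressible annulus in $N$, so it is parallel across a solid torus to an annulus $A\subset\partial N$ whose boundary misses $\gamma$. No $\eta_j$ lies in this solid torus. Otherwise $\mu_j$ would be homotopic into $A$ in $N$, hence in $\partial N$ by the annulus theorem, and so could be homotoped off $\gamma$. By minimality, $\gamma$ is then the core of every such $A$. The piece closest to $\gamma$ closes up to form $T$, which is therefore parallel to $\partial X$.

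Suppose instead that $T\subset N$, and make it meet the $E_j$ minimally. Cutting $N\cap Y$ along the $E_j$ gives another copy of $N$. In its boundary the two sides of $E_j$ are annuli parallel to $\mu_j$, separated by what remains of the torus around $\eta_j$. Since $N$ contains no incompressible torus, $T$ is cut into annuli, and these are boundary-parallel. By minimality, and because the $\mu_j$ are non-isotopic, each runs from one side of some $E_j$ to the other side. So $T$ is parallel to the torus around $\eta_j$.

Finally, $\pi_1(Y)$ contains $\pi_1(\partial N)$, a closed surface group of genus at least two. A Seifert fibered space with boundary has no such subgroup. Thurston's hyperbolization theorem \cite{Th} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{disjoint}]
Let $S$ be the surface. It meets $D_j$ in circles and one arc, which joins the two points of $K\cap D_j$. This arc is isotopic to $a_j$ in $D_j$ relative to its end points. So after an isotopy fixing $K$ we may assume that $S$ contains all the bands of $\Sigma$. The rest of $S$ is a surface $S_0$ with $\partial S_0=\partial B$ and $\chi(S_0)\geq0$.

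Let $H$ be a thin regular neighborhood of the union of $\partial B$ and the bands. It is a neighborhood of a connected trivalent graph. Let $Z$ be its exterior, and put $B'=B\cap Z$ and $S'=S_0\cap Z$. Cutting $Z$ along $B'$ gives $N$, and the two sides $B^\pm$ of $B'$ are essential, non-isotopic annuli in $\partial N$. It follows that $B'$ is incompressible and boundary-incompressible, and that $Z$ is irreducible and boundary-irreducible. The two curves of $\partial S'$ are independent in $H_1(H)$. So $S'$ has no disk component, and is an essential annulus.

We claim $S'$ is isotopic to $B'$ in $Z$. Put their boundaries in minimal position and then minimize their intersection. It consists either of arcs spanning both annuli or of circles essential in both.

In the first case, a piece of $S'$ is a rectangle in $N$, whose boundary bounds a disk in $\partial N$. This disk meets $B^+\cup B^-$ in one rectangle. The rest of it consists of two bigons between $\partial S'$ and $\partial B'$, contradicting minimal position.

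In the second case, a piece of $S'$ adjacent to $\partial Z$ is parallel to an annulus in $\partial N$. That annulus meets only one of $B^\pm$, and pushing across the parallelism reduces the intersection.

So $S'$ can be made disjoint from $B'$. It is then boundary-parallel in $N$ but not in $Z$, and hence is parallel to $B'$. This proves the claim.

Return to the position of $S$ before the claim. Along each arc $e$ of $\partial B$ between consecutive feet of bands, $S$ winds some number $k_e$ of times around $K$ relative to $\Sigma$. Thus $\partial S'$ is the image of $\partial B'$ under $k_e$ Dehn twists about the meridian of each $e$. These meridians are distinct curves of a pants decomposition of $\partial H$, and each crosses $\partial B'$ once. Since $\partial S'$ and $\partial B'$ are isotopic, their Dehn--Thurston twist coordinates agree, and every $k_e$ is zero. We may therefore assume $S=\Sigma$ in $H$.

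An isotopy from $S'$ to $B'$ now moves their common boundary through a loop of essential multicurves in $\partial H$. As $\partial H$ has genus at least two, this loop is contractible. So the isotopy can be taken to fix $\partial Z$, and it extends by the identity over $H$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharp knots that bound no ribbon}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We now prove Theorem~\ref{main} and Corollary~\ref{braid}. We will attach bands to an annulus carrying annular torsion, in such a way that both terms of $\Theta$ are non-zero. Give $V'=I_{3\pi/4}\times[-3,3]\times S^1$ the form $\alpha_0$, and inside it take
\[
V=I_{\pi/8}\times[-1,1]\times S^1,\qquad B=I_{\pi/4}\times\{0\}\times S^1.
\]
An embedding of $V'$ in $(M,\xi)$ determines contact structures $\xi_\pm$. They agree near $B$, and $B$ is a ribbon for both.

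\begin{lem}\label{model}
Every closed connected contact manifold $(M,\xi)$ contains a copy of $V'$ and a disjoint Legendrian link $\Lambda$ such that $\xi_-$ is contactomorphic to $\xi$, and the exterior of $\Lambda$ has non-zero invariant for both $\xi_+$ and $\xi_-$.
\end{lem}
\begin{proof}
Begin with $(S^3,\xi_{std})$. It is invariant under the free action $(e^{i\phi}z_1,e^{-i\phi}z_2)$, and its dividing set is a circle in $S^2$. Place the rectangle $I_{3\pi/4}\times[-3,3]$ so that this circle crosses it in the segments $s=0,\pi,2\pi$ and closes up by the dotted arcs of Figure~\ref{fig}. After an invariant isotopy the contact form is $\alpha_0$ over the rectangle.

The dividing set of $\xi_-$ is again one circle, so $\xi_-$ is standard. The dividing set of $\xi_+$ consists of three parallel circles, and the two outer ones contain the two short dotted arcs. Let $\Lambda$ consist of the fibers over one point of each short arc, outside the rectangle. These fibers are Legendrian, and their exterior is $A\times S^1$ for an annulus $A$.

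For $\xi_-$ the dividing set on $A$ consists of two spanning arcs. For $\xi_+$ it consists of a core circle and one boundary-parallel arc at each end, and these two arcs cut off half-disks of opposite signs. In either case, glue to $A$ a second annulus with two spanning arcs, matching signs. The result is a torus with two parallel essential dividing curves. So both exteriors embed in the Stein fillable $T^3$, and Theorem~\ref{HKM}(1) applies.

A general $(M,\xi)$ is obtained by contact $(\pm1)$-surgery on a Legendrian link in $S^3$ \cite{DG}. Put this link in a small Darboux ball missing $V'\cup\Lambda$, and add the Legendrian cores of the surgery tori to $\Lambda$. The new exteriors embed in the old ones. Moreover $(M,\xi_-)$ is the connected sum of $(M,\xi)$ with a standard sphere.
\end{proof}

The next lemma makes a single arc do the work of the whole link $\Lambda$, which is what controls the genus. Its use of Theorem~\ref{HKM}(3) follows Etnyre and Vela-Vick's treatment of bindings \cite{EVV}.

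\begin{lem}\label{arcs}
There are disjoint Legendrian arcs $b_+$ and $b_-$ outside $V$, each joining the two components of $\partial B$ and prolonging leaves, with the following properties.
\begin{enumerate}
\item The union $J_\pm$ of $b_\pm$ and a spanning arc of $B$ is a null-homologous Legendrian knot for $\xi_\pm$. Its exterior has non-zero invariant for $\xi_\pm$, and this remains true after any number of stabilizations of $b_\pm$ of a suitable sign.
\item The exterior of $B\cup b_+\cup b_-$ is simple.
\end{enumerate}
The same statement holds with $b_-$ omitted.
\end{lem}
\begin{proof}
Consider the disks
\[
\Delta_+=I_{\pi/2}\times[0,2]\times\{0\},\qquad \Delta_-=I_{\pi/2}\times[0,2]\times\{\pi\}.
\]
Their edges are Legendrian for $\xi_\pm$. They are transverse to the contact vector field $\partial_\phi$, so they are convex. Coorient $\Delta_\pm$ by $\mp\partial_\phi$. From the upper halves of the rectangles in Figure~\ref{fig}, the dividing set of $\Delta_\pm$ for $\xi_\pm$ consists of two arcs, each cutting off a negative half-disk. The positive region contains the edge $s=-\pi/2$ of $\Delta_+$, and the edge $s=5\pi/2$ of $\Delta_-$.

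We smooth the corners by rounding their projections to the $(s,t)$-plane without changing $\int\cot s\,dt$, and taking Legendrian lifts. The disks become nearby graphs with the same dividing sets.

Let
\[
W_+^0=[-5\pi/8,-3\pi/8]\times[1/2,3/2]\times\{0\}.
\]
This rectangle is bisected by the edge $s=-\pi/2$ of $\Delta_+$. The form $\alpha_0/|\sin s|$ restricts on it to $\beta_0=-\cot s\,dt$. This has positive differential, is positive along the two vertical sides, and vanishes along the two horizontal sides. Define $W^0_-$ in the same way at the edge $s=5\pi/2$ of $\Delta_-$.

Let $\Lambda_+=\Lambda$, and let $\Lambda_-$ be a small Legendrian push-off of $\Lambda$. Take annular ribbons of the components of $\Lambda_\pm$. Join them by bands to each other and to the vertical side of $W^0_\pm$ outside $\Delta_\pm$, so as to form a surface $W_\pm$ with connected boundary. The arcs carrying the bands are to avoid $V\cup B\cup\Delta_+\cup\Delta_-$. By Theorem~\ref{myers}(1), followed by Legendrian approximation, we can choose them so that the exterior of
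\[
B\cup\Delta_+\cup W_+\cup\Delta_-\cup W_-
\]
is simple.

Let $e_\pm\subset W_\pm$ be a proper arc that agrees near its ends with the bisecting segment, and cuts off a thin strip along the part of $\partial W_\pm$ outside $\Delta_\pm$. Let $W'_\pm$ be the rest of $W_\pm$. It contains $\Lambda_\pm$, which does not separate it. Both the strip and $W'_\pm$ contain points of $\partial W_\pm$ where the contact form is positive. So Lemma~\ref{flex}, with $C=e_\pm\cup\Lambda_\pm$, gives an isotopy $f_\tau$ of $W_\pm$ that makes $e_\pm$ Legendrian and moves $\Lambda_\pm$ through Legendrian links. Put
\[
F_\pm=(\Delta_\pm\setminus W_\pm)\cup f_1(W'_\pm),\qquad J_\pm=\partial F_\pm,\qquad b_\pm=\overline{J_\pm\setminus B}.
\]

We have only enlarged the positive region of $\Delta_\pm$. So $F_\pm$ is convex for $\xi_\pm$, and its dividing set still consists of two arcs cutting off negative half-disks. A stabilization of $b_\pm$ of the appropriate sign enlarges $F_\pm$ by a bypass, and adds one more arc cutting off a negative half-disk \cite{EH}. After any number of these, the exterior of $J_\pm$ cut along $F_\pm$ lies in the exterior of $f_1(\Lambda_\pm)$. It therefore has non-zero invariant, by Lemma~\ref{model} and Theorem~\ref{HKM}(1). Now Theorem~\ref{HKM}(3) proves (1).

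Cutting the exterior of $B\cup b_+\cup b_-$ along $F_+\cup F_-$ gives the simple manifold chosen above. The copies of $F_\pm$ are disjoint once-punctured surfaces of positive genus in its connected boundary, so they and their complement are incompressible. Theorem~\ref{myers}(2) proves (2). For the last statement, leave out $\Delta_-$ and $W_-$ throughout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $g=1$, attach a band to $B$ along $b_+$, using Lemma~\ref{arcs} with $b_-$ omitted. If $g\geq2$, attach bands along $b_+$, $b_-$ and $2g-3$ further Legendrian arcs outside $V$, so that the boundary is connected. By Theorem~\ref{myers}(1), the further arcs can be chosen to keep the exterior simple. In both cases Theorem~\ref{unique} provides a number $n_0$. Stabilize every arc $n_0$ times, using the signs of Lemma~\ref{arcs} for $b_\pm$. Let $\Sigma$ be the resulting surface and $K$ its boundary. Then $K$ is hyperbolic, and any genus $g$ Seifert surface for $K$ is isotopic to $\Sigma$ fixing $K$.

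The surface $\Sigma$ is a ribbon for $\xi_+$ and $\xi_-$. So it is sharp for $\xi$ by Lemma~\ref{homotopy}, and $(\xi_+,\xi_-)$ is a resolution in a bicollar containing $V$. Its sum is
\[
\Theta=EH(N_\Sigma,\xi_+)+EH(N_\Sigma,\xi_-).
\]
The first term is non-zero by Theorem~\ref{HKM}(1), because $N_\Sigma$ lies in the exterior of $J_+$. If $g\geq2$, the second is non-zero for the same reason, using $J_-$. If $g=1$, it is non-zero because $\xi_-$ is contactomorphic to $\xi$ and $c(\xi)\neq0$.

Intersection with $F_+$ defines a homomorphism $H_1(N_\Sigma)\to\Z$. It sends $\kappa^+$ to $\pm1$ and $\kappa^-$ to $0$. By Lemma~\ref{homotopy}, the two terms of $\Theta$ lie in different $\mathrm{Spin}^c$ summands. So $\Theta$ is not homogeneous, and Theorem~\ref{obstruct} shows that $K$ bounds no ribbon of genus $g$.

Any ribbon $R$ bounded by $K$ has $-\chi(R)=sl(K,R)$. If $R$ is homologous to $\Sigma$, or if the Euler class of $\xi$ is torsion, this equals $sl(K,\Sigma)=2g-1$. Then $R$ would have genus $g$.
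\end{proof}

\begin{proof}[Proof of Corollary~\ref{braid}]
Write the knot $K\subset S^3$ just constructed as the transverse closure of a braid $\beta$. Then $a(\beta)-n(\beta)=sl(K)=2g-1$ by \cite{Be}. The knot type is strongly quasi-positive, since $\Sigma$ is a ribbon for the standard structure $\xi_-$.

Conjugation and positive Markov moves preserve the transverse type. A Bennequin surface $F$ for $K$ with $k$ negative bands satisfies $-\chi(F)=sl(K)+2k$, so its genus is $g+k$. Corollary~\ref{sphere} gives $k\geq1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Knot types in the 3-torus}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
It remains to prove Theorem~\ref{torus}. On $T^3=(\R/2\pi\Z)^3$ consider, for $n\geq2$,
\[
\xi^n=\ker\bigl(\cos(nx+y)\,dy+\sin(nx+y)\,d\phi\bigr).
\]
This structure is invariant under $\partial_\phi$, and its dividing set $\{nx+y\in\pi\Z\}$ consists of two parallel essential circles. So each $\xi^n$ is contactomorphic to the standard structure. The circle $J=\{y=\phi=0\}$ is Legendrian. We measure its framings against the torus $\{y=0\}$, so its contact framing is $-n$. The following bound goes back to Giroux and Kanda; see \cite{Gi01, Ka}.

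\begin{lem}\label{twist}
If a smooth isotopy takes $J$ to a Legendrian knot for $\xi^n$, then the contact framing of that knot, carried back to $J$, is at most $-n$.
\end{lem}
\begin{proof}
Lift the isotopy to the cover in which $y$ and $\phi$ are real. Put
\[
s=nx+y\in\R/2\pi n\Z,\qquad z=y\cos s+\phi\sin s,\qquad p=\phi\cos s-y\sin s.
\]
The contact form becomes $dz-p\,ds$, so the cover is the 1-jet space of a circle, with $J$ as its zero section. Any compact part of it embeds in a standard neighborhood of the Legendrian unknot with $tb=-1$ in $(S^3,\xi_{std})$. A larger framing would give a Legendrian unknot with $tb\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torus}]
Let $B=\{y=0,\ -\pi/4\leq nx\leq 2\pi(n-1)+\pi/4\}$. The contact form restricts to $\sin(nx)\,d\phi$, so $\partial B$ is positively transverse and has a collar that is a ribbon. The annulus $B$ is sharp, because $\partial_x$ is a nowhere zero section of $\xi^n$ tangent to it.

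Attach a band along the Legendrian arc $b_1=\overline{J\setminus B}$. Relative to the new surface, the contact planes make $n-1$ negative full turns along $J$, one for each negative singular circle of $B$. So the surface framing of $J$ is $-1$. In particular, the smooth isotopy class of this surface does not depend on $n$.

Using Theorem~\ref{myers}(1), choose $2g-2$ further smooth bands so that the boundary is connected and the exterior is simple. Let $n_0$ be given by Theorem~\ref{unique}. These choices do not involve $n$, so we may now fix $n>n_0+1$.

Stabilize $b_1$ exactly $n_0$ times. Attach the other bands along Legendrian arcs for $\xi^n$, each with at least $n_0$ additional negative twists. Every band adds one positive hyperbolic point, so the resulting surface $\Sigma$ is sharp. Its boundary $K$ is hyperbolic of genus $g$, and the framing it induces on $J$ is $-1-n_0>-n$.

Suppose a ribbon $R$ has boundary in the knot type of $K$. The Euler class of $\xi^n$ is zero, so the self-linking number does not depend on the surface, and the Bennequin bound gives $-\chi(R)=sl(\partial R)\leq 2g-1$. By Theorem~\ref{unique}, $R$ is smoothly isotopic to $\Sigma$. The curve on $R$ corresponding to $J$ is non-separating, so Lemma~\ref{flex} makes it a circle of singular points. This is a Legendrian knot isotopic to $J$ with contact framing $-1-n_0$, contradicting Lemma~\ref{twist}.
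\end{proof}

\end{document}
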